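\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Factorizations by unipotent Sylow subgroups]{Factorizations of finite groups of Lie type by unipotent Sylow subgroups: a case-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garonzi, Levy, Mar\'oti and Simion that a finite simple group of Lie type is a product of four unipotent Sylow subgroups, and of three exactly when these are self-normalizing. A count modulo $p$ and a determinant replace both the reduction to rank one and the matrix calculations of the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

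In this paper we consider factorizations $G=A_1\cdots A_m$ of a finite group $G$ as a setwise product of conjugates of one subgroup; $m$ is called the length. Our groups are the finite simple groups of Lie type, and the factors are the unipotent Sylow subgroups, that is, the Sylow $p$-subgroups for the defining characteristic $p$. As in \cite{GLMS}, the Tits group, which has no $BN$-pair of the relevant kind, is not counted among these groups.

Liebeck and Pyber \cite{LP} showed that $25$ factors always suffice, and Babai, Nikolov and Pyber \cite{BNP} announced the bound $5$. Vavilov, Smolensky and Sury \cite{VSS} obtained $4$ for the untwisted groups, using a rank reduction of Tavgen$'$ \cite{Tavgen}. Smolensky \cite{Sm13,Sm15} extended this to the twisted groups. Independently, Garonzi, Levy, Mar\'oti and Simion proved the following sharp statement \cite[Theorem 1.2]{GLMS}, which we reprove in Section \ref{main}. By a Carter subgroup we mean a nilpotent subgroup equal to its own normalizer.

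\begin{theorem}\label{Th}
Let $G$ be a finite simple group of Lie type in characteristic $p$, let $U$ be a Sylow $p$-subgroup, and let $U^-:=U^{n}$, where $n$ represents the longest element of the Weyl group. Then
\[
G=UU^-UU^-.
\]
Moreover, $G=UU^-U$ if and only if $U$ is a Carter subgroup. The minimal length of a factorization of $G$ by conjugates of $U$ is $3$ if $U$ is a Carter subgroup, and $4$ otherwise.
\end{theorem}

The earlier proofs known to us reduce to rank one by means of Levi decompositions, and then treat the types $A_1$, ${}^2A_2$, ${}^2B_2$ and ${}^2G_2$ separately. In \cite{Sm15} the last type requires explicit identities between $7\times7$ matrices. In \cite{GLMS} the calculations for the twisted types are taken from \cite[Proposition 4.1]{CEG}. The addendum to \cite{Sm15} proposes, as the shortest route, Tavgen$'$'s reduction followed by a rank one criterion from \cite{GLMS} and four matrix calculations.

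The proof below needs no rank reduction, no commutator relations and no list of groups. It uses basic properties of the Bruhat decomposition, and the fact that the group algebra of a $p$-group in characteristic $p$ is a local ring. Its central step is that $UU^-U$ contains the big Bruhat cell. Skresanov \cite[proof of Proposition 2]{Sk} deduced this inclusion from Theorem \ref{Th}; here it is proved directly. Unlike the matrix calculations, our argument does not produce the factors of a given element. The ideas it takes from modular representation theory are credited in Remark \ref{credit}.

\section{Factorizations by unipotent Sylow subgroups}\label{main}

The factorization is obtained in two steps. We first show that $U^-$ meets every double coset of the Borel subgroup. We then show that it meets every double coset of $U$ inside the big cell. Minimality follows from a lemma on arbitrary finite groups.

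The group $G$ has a split $BN$-pair $(B,N)$, with $H:=B\cap N\trianglelefteq N$ and finite Weyl group $W=N/H$. Write $\ell$ for the length function of $W$ and $w_0=nH$ for its longest element, so that $n^2\in H$. We use only the following standard properties (see \cite[\S1.18 and Chapter 2]{Carter}).
\begin{enumerate}
\item[(i)] $B=H\ltimes U$, where $U$ is a Sylow $p$-subgroup of $G$ and $H$ is abelian of order prime to $p$.
\item[(ii)] $G$ is the disjoint union of the cells $BwB$, $w\in W$. For a simple reflection $s$, the set $P_s:=B\cup BsB$ is a subgroup, and $BwP_s=BwB\cup BwsB$.
\item[(iii)] For $w\in W$, we have $U\cap U^w=1$ if and only if $w=w_0$.
\item[(iv)] $G$ is generated by its $p$-elements, and is not a $p$-group.
\end{enumerate}
Thus $H$ normalizes $U$ and $U^-$, conjugation by $n$ interchanges these two subgroups, and $Bw_0B=UnHU$. Also $U^-\cap B=U^-\cap U=1$, because all $p$-elements of $B$ lie in $U$.

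\subsection{Double cosets of $B$}

\begin{lemma}\label{cells}
For every $w\in W$ we have $|U^-\cap BwB|\equiv(-1)^{\ell(w)}\pmod p$. In particular, $G=BU^-B$.
\end{lemma}

\begin{proof}
Let $s$ be a simple reflection. The $p$-group $Q:=U^-\cap P_s$ contains $U^-\cap U^s=(U^{w_0s}\cap U)^s$, so $Q\ne1$ by (iii). The set $U^-\cap BwP_s$ is a union of cosets $vQ$. Hence (ii) gives
\[
|U^-\cap BwB|+|U^-\cap BwsB|\equiv0\pmod p.
\]
Since $|U^-\cap B|=1$, the congruence follows by induction on $\ell(w)$. So $U^-$ meets every cell, which means that $G=BU^-B$.
\end{proof}

\subsection{Double cosets of $U$ in the big cell}

Let $k:=\overline{\mathbb F}_p$. Recall that $kU$ is a local ring whose maximal ideal is the augmentation ideal, so that finitely generated projective $kU$-modules are free (see \cite[\S15.6]{Serre}). In $kG$ put
\[
e:=\sum_{u\in U}u,\qquad f:=\sum_{v\in U^-}v.
\]
Both elements commute with $H$, and $ne=fn$, $en=nf$. Every element of $UgU$ occurs $|U\cap U^g|$ times in the product $ege$. For $g\notin Bw_0B$ this number is divisible by $p$, by (ii) and (iii). Therefore
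\begin{equation}\label{ege}
ege=\begin{cases}
enhe=nfeh&\text{if }g\in UnhU\text{ with }h\in H,\\
0&\text{if }g\notin Bw_0B.
\end{cases}
\end{equation}

\begin{proposition}\label{big}
$Bw_0B\subseteq UU^-U$.
\end{proposition}

\begin{proof}
For each $v\in U^-\cap Bw_0B$ choose $h_v\in H$ with $v\in Unh_vU$, and let $\gamma:=\sum_v h_v\in kH$. It suffices to prove that every $h\in H$ has a non-zero coefficient in $\gamma$, for then $U^-$ meets every double coset $UnhU$. Summing \eqref{ege} over $g\in U^-$ gives
\begin{equation}\label{efe}
efe=nfe\gamma.
\end{equation}

Let $\chi\colon H\to k^\times$ be a character, extended linearly to $kH$, and suppose that $\chi(\gamma)\ne0$. We will show that at most one $\chi$ has this property. Put
\[
\varepsilon:=|H|^{-1}\sum_{h\in H}\chi(h)^{-1}h,\qquad x:=fe\varepsilon,\qquad L:=kGx.
\]
Then $\varepsilon^2=\varepsilon$, and $a\varepsilon=\chi(a)\varepsilon$ and $ax=\chi(a)x$ for all $a\in kH$. Moreover $x\neq0$, since the products $vuh$ with $v\in U^-$, $u\in U$, $h\in H$ are pairwise distinct.

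\smallskip
\emph{Step 1: $L$ is a free $kU$-module.} By \eqref{efe},
\[
ex=\chi(\gamma)\,nx\ne0.
\]
Using this twice, we get
\[
x^2=fex=\chi(\gamma)\,fnx=\chi(\gamma)\,nex=\chi(\gamma)^2\,n^2x=\chi(\gamma)^2\chi(n^2)\,x.
\]
So $x$ is a non-zero multiple of an idempotent, and $L$ is a direct summand of $kG$. Hence $L$ is projective, and therefore free, over $kU$.

\smallskip
\emph{Step 2: the elements $ux$, $u\in U$, form a $k$-basis of $L$.} Let $g\in G$. By \eqref{ege}, the element $egf=e(gn)en^{-1}$ is either $0$ or of the form $enhen^{-1}=efh'$, where $h'=nhn^{-1}\in H$. Thus $egx$ is either $0$ or $\chi(h')\,ex$, and $eL$ has dimension $1$. As $e\,kU=ke$, the dimension of $eL$ is the rank of the free module $L$. So $L\cong kU$. Since $ex\neq0$, the image of $x$ in $kU$ has non-zero augmentation and is a unit. The claim follows.

\smallskip
\emph{Step 3: the determinant.} An element $h\in H$ acts on this basis by
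\[
h(ux)=\chi(h)\,(huh^{-1})x.
\]
Its determinant on $L$ is therefore $\chi(h)^{|U|}\operatorname{sgn}(h)$, where $\operatorname{sgn}(h)$ is the sign of the permutation $u\mapsto huh^{-1}$ of $U$. But $k^\times$ has no element of order $p$, so by (iv) every element of $G$ has determinant $1$ on $L$. Hence
\[
\chi(h)^{|U|}=\operatorname{sgn}(h)\qquad\text{for all }h\in H.
\]
The right side does not depend on $\chi$, and $t\mapsto t^{|U|}$ is injective on $k$. So at most one character is non-zero on $\gamma$.

\smallskip
By Lemma \ref{cells}, the trivial character takes the value $|U^-\cap Bw_0B|=(-1)^{\ell(w_0)}\ne0$ on $\gamma$. All other characters therefore vanish on $\gamma$. By Fourier inversion on the abelian $p'$-group $H$, the coefficient of any $h\in H$ in $\gamma$ is
\[
|H|^{-1}\sum_\chi\chi(\gamma)\chi(h)^{-1}=(-1)^{\ell(w_0)}|H|^{-1}\neq0.\qedhere
\]
\end{proof}

\begin{remark}\label{credit}
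The equality $G=BU^-B$ is known; see \cite{CGLMS}. For untwisted groups, Lemma \ref{cells} amounts to the known value of the constant term of the polynomial $R_{1,w}$ of \cite{KL}.

Computing with $U$-double coset sums in characteristic $p$ is the method of the modular Hecke algebras of Curtis, Richen, Sawada, Green and Tinberg; see \cite[Chapter 6]{CE}. In rank one, $\gamma$ is essentially the coefficient in the quadratic relation of that algebra, and its value modulo $p$ is known; see \cite{CE,Vig}. For trivial $\chi$, the module $L$ is the Steinberg module, and Step 2 is the counterpart of Steinberg's basis theorem \cite{St}; compare also \cite{Tin}. None of these results is assumed above. What we add is the direct evaluation of $\gamma$ in every rank by a determinant, and its use for Theorem \ref{Th}.
\end{remark}

\subsection{Factorizations of minimal length}

The next lemma generalizes the observation $H\cap UU^-U=\{1\}$ of \cite{VSS,GLMS}.

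\begin{lemma}\label{three}
Let $X$ be any finite group and $P$ a Sylow $p$-subgroup of $X$. If $X$ is a product of three conjugates of $P$, then $N_X(P)=P$.
\end{lemma}

\begin{proof}
Let $X=P^{g_1}P^{g_2}P^{g_3}$. Multiplying by $g_1$ on the left and by $g_3^{-1}$ on the right gives $X=PaPbP$, with $a=g_1g_2^{-1}$ and $b=g_2g_3^{-1}$. Since this product contains $1$, we have $b\in Pa^{-1}P$, and so $X=P(aPa^{-1})P$. Write $g\in N_X(P)$ as $uyu'$ with $u,u'\in P$ and $y\in aPa^{-1}$. Then $y$ is a $p$-element of $N_X(P)$, so $y\in P$ and $g\in P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th}}]
Since $H$ normalizes $U^-$, Lemma \ref{cells} gives $G=BU^-B=BU^-U$. By Proposition \ref{big}, $UU^-U\supseteq BnU=BU^-n$. Therefore
\[
UU^-UU^-\supseteq BU^-nU^-=BU^-Un=G.
\]

If $U$ is a Carter subgroup, then $B\le N_G(U)=U$, and $G=BU^-B=UU^-U$. This has minimal length, because a product of at most two $p$-subgroups has $p$-power cardinality and $G$ is not a $p$-group.

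If $U$ is not a Carter subgroup, then $N_G(U)\ne U$. By Lemma \ref{three}, $G$ is not a product of three, or fewer, conjugates of $U$. In particular $G\ne UU^-U$, and $G=UU^-UU^-$ has minimal length.
\end{proof}

\end{document}
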